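\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\cusp}{\operatorname{cusp}}
\newcommand{\ov}{\overline}
\newcommand{\sub}{\subset}
\newcommand{\hra}{\hookrightarrow}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Contracting the Weierstrass locus by rescaling]
{Contracting the Weierstrass locus by rescaling a formal parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

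\begin{abstract}
We give a short proof of Polishchuk's theorem that, away from codimension $2$, the Weierstrass locus
$\WW\sub\MM_{g,1}$ is contracted to a point by a morphism to a weighted projective stack.
The morphism is obtained by dividing a formal parameter at the marked point by a local equation of $\WW$.
This also identifies the image of $\WW$, in every genus, with an explicit rational cuspidal curve.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\WW\sub\MM_{g,1}$ be the Weierstrass divisor, formed by the smooth pointed curves $(C,p)$ with $h^1(gp)\neq 0$.
Its complement is open in the stack $\UU^{ns}_{g,1}(g)$ of \cite{P-krich}, which classifies integral projective curves $C$
of genus $g$ with a smooth point $p$ such that $h^1(gp)=0$. This stack has a distinguished closed point, the curve
$C^{\cusp}(g)$ with affine part $\Spec(\C+x^{g+1}\C[x])$, marked at infinity. The complement of this point is denoted by
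$\ov{\UU}^{ns}_{g,1}(g)$. It admits a closed embedding into a weighted projective stack
(see \cite{P-krich} and \cite[Sec.\ 1.1]{P-contr}).
The purpose of this paper is to give a direct proof of the following result of Polishchuk \cite[Thm.\ A]{P-contr}.

\bigskip

\noindent
{\bf Theorem A}. {\it Let $g\ge 2$, and let $U\sub\MM_{g,1}$ be the open substack defined by
$$h^1((g+1)p)=0, \qquad h^0((g-1)p)=1.$$
Then $U$ contains $\MM_{g,1}\setminus\WW$, the complement of $U$ has codimension $\ge 2$, and the open embedding
$\MM_{g,1}\setminus\WW\hra\ov{\UU}^{ns}_{g,1}(g)$ is the restriction of a morphism
$$\phi:U\to\ov{\UU}^{ns}_{g,1}(g)$$
sending $U\cap\WW$ to one point with trivial automorphism group. This point is the curve $C_0$,
marked at infinity, with affine part
$$\Spec\bigl(\C+\C\cdot(x^g+x^{g+1})+x^{g+2}\C[x]\bigr).$$}

\medskip

In \cite{P-contr} the curve $C_0$ is identified only for $g=2$. The proof there adds a second marked point and computes the map
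forgetting it in the affine coordinates of \cite{P-krich}. This requires following leading poles through the recursive
construction of a canonical formal parameter. Two coordinates of the limit are then evaluated, to see that it is not
$C^{\cusp}(g)$ and has no automorphisms, and a descent argument removes the second point.
An analogous contraction for two-pointed curves of genus $2$ is obtained in \cite{JP}.

Our proof goes as follows. Locally on $U$, there is a nonconstant function
$$f=at^{-g-1}+bt^{-g}+\ldots$$
regular away from $p$, where $t$ is an arbitrary formal parameter at $p$. The locus $\WW$ is given by $a=0$, and $b$ is invertible along it.
Put $t=az$. Then $a^gf$ reduces modulo $a$ to $z^{-g-1}+bz^{-g}$, while functions with higher poles, suitably normalized,
reduce to the monomials $z^{-m}$, $m\ge g+2$. Together with $1$, these span the algebra of $C_0$, with $x=(bz)^{-1}$.
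Taking $\Proj$ turns this degeneration of algebras into a family of curves over $U$, which defines $\phi$.
No second point, canonical parameter or coordinates on the target are needed, and from \cite{P-krich} and \cite{P-contr}
we use only the definition of the target.

The rescaling has a precursor at the end of the proof of \cite[Prop.\ 1.2.2]{P-contr}, where the coordinates, once computed,
are multiplied by powers of an equation of the Weierstrass locus. The leading terms above also occur in that proof, as the input
of the recursion. What we add is that rescaling the algebra of functions at the outset makes the recursion unnecessary.
The passage from algebras to curves (Lemma \ref{proj-lem}) is standard: see \cite[Sec.\ 13]{Pinkham}, \cite{Mumford},
\cite[Sec.\ 6]{SW} and \cite[Thm.\ B]{P-krich}. The codimension estimate (Lemma \ref{codim-lem}) is classical.
In \cite{P-contr} it is deduced from the irreducibility of $\WW$ (see \cite{Arb}); we use instead
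the usual tangent space computation (cf.\ \cite{Diaz}). Proofs of both lemmas are included.

\medskip

\noindent
{\it Conventions}. All rings are commutative $\C$-algebras, genus means arithmetic genus, and $g\ge 2$.
We write $h^i(mp)$ for $\dim H^i(C,\OO(mp))$, and $R((z))$ for $R[[z]][z^{-1}]$.

\section{Algebras of Laurent series and the map $\phi$}

\subsection{Curves associated with non-special algebras}

\begin{defi}
An $R$-subalgebra $B\sub R((z))$ is {\it non-special} if it has an $R$-basis
$$1,\ F_{g+1},\ F_{g+2},\ \ldots \qquad\text{with } F_m\in z^{-m}+z^{-m+1}R[[z]].$$
We filter such an algebra by $B_{\le m}=B\cap z^{-m}R[[z]]$ and set
$$\RR(B)=\bigoplus_{m\ge 0}B_{\le m}T^m\sub B[T], \qquad X(B)=\Proj\RR(B).$$
\end{defi}

For $m\ge 0$, the module $B_{\le m}$ is free on $1$ and the $F_i$ with $i\le m$. Hence, for any homomorphism $R\to R'$,
the algebra $B\otimes_RR'$ is a non-special subalgebra of $R'((z))$, and the formation of $X(B)$ commutes with this base change.

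\begin{lem}\label{proj-lem}
Let $B\sub R((z))$ be non-special, and let $q\sub X(B)$ be the subscheme $T=0$, so that $X(B)\setminus q=\Spec B$.
Then $(X(B),q)$ is a family of pointed curves in $\UU^{ns}_{g,1}(g)$ over $\Spec R$.
\end{lem}

\begin{proof}
Set $e_m=F_mT^m$. We have an isomorphism of graded algebras
$$\RR(B)/(T)\simeq R+y^{g+1}R[y], \qquad e_m\mapsto y^m.$$
Thus, $\RR(B)$ is generated by $T,e_{g+1},\ldots,e_{2g+1}$. It is also free as an $R$-module, so $X(B)$ is projective and flat over $R$.
The same isomorphism shows that $q\simeq\Proj R[y]=\Spec R$ is a section, contained in the open set $e_{g+1}e_{g+2}\neq 0$.
On this open set $q$ is cut out by one function,
$$Te_{g+1}/e_{g+2}=F_{g+1}/F_{g+2}=z+\ldots.$$

It remains to examine the geometric fibers, so let $R$ be an algebraically closed field. Then $\RR(B)$ is a domain of dimension $2$, so $X(B)$ is an integral
curve. The maximal ideal at $q$ is generated by $F_{g+1}/F_{g+2}$, so $q$ is a smooth point.
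Its local ring consists of fractions $h/h'$, with $h,h'\in B_{\le n}$ and $h'$ of order exactly $-n$ in $z$, and so lies in $R[[z]]$.
Hence, the order of a function at $q$ is its order in $z$, and $H^0(\OO(mq))=B_{\le m}$.
For every $m\ge g$ this space has dimension $m+1-g$. By Riemann--Roch, the genus is $g$ (take $m\gg 0$) and $h^1(gq)=0$ (take $m=g$).
\end{proof}

\subsection{The cuspidal curve $C_0$}

Since $2g\ge g+2$, the subspace
$$B_0=\C+\C\cdot(x^g+x^{g+1})+x^{g+2}\C[x]$$
is a subalgebra of $\C[x]$. It is non-special with respect to $z=x^{-1}$. We set $C_0=X(B_0)$.

\begin{lem}\label{C0-lem}
The automorphism group of $(C_0,q)$ is trivial. In particular, $(C_0,q)$ is a point of $\ov{\UU}^{ns}_{g,1}(g)$.
\end{lem}

\begin{proof}
The normalization of $C_0$ is $\P^1$ with the coordinate $x$. The preimage of $q$ is $\infty$, and the preimage of the unique singular point
is $0$. So an automorphism of $(C_0,q)$ is of the form $x\mapsto cx$. The condition $c^gx^g+c^{g+1}x^{g+1}\in B_0$ forces $c=1$.
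On the other hand, every map $x\mapsto cx$, $c\neq 0$, is an automorphism of $C^{\cusp}(g)$, so the two pointed curves are not isomorphic.
\end{proof}

\subsection{The rescaling}\label{rescale-sec}

Let $\Spec R\to U$ be an \'etale morphism, with $R$ a domain, and let $(C,p)$ be the corresponding family. Set
$$A=H^0(C\setminus p,\OO), \qquad A_{\le m}=H^0(C,\OO(mp)).$$
For $m\ge g+1$ we have $h^1(mp)=0$ on all fibers. Hence, $H^1(C,\OO(mp))=0$, and $A_{\le m}$ is a projective module of rank $m+1-g$
whose formation commutes with base change. In particular, $A_{\le g+1}/R$ is an invertible module.
We call $\Spec R\to U$ a {\it chart} if this module and the conormal bundle of $p$ are trivial. Since $U$ is smooth, it is covered by charts.

On a chart, choose a formal parameter $t$ along $p$, so that $A\sub R((t))$, and a basis $1,f$ of $A_{\le g+1}$. For $m\ge g+2$,
the vanishing of $H^1(C,\OO((m-1)p))$ gives an element $f_m\in A_{\le m}$ with leading term $t^{-m}$. Thus, $A$ has an $R$-basis
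\begin{equation}\label{basis-eq}
1, \qquad f=at^{-g-1}+bt^{-g}+\ldots, \qquad f_m=t^{-m}+\ldots \quad (m\ge g+2).
\end{equation}
On each fiber, $1$ and $f$ form a basis of $H^0(\OO((g+1)p))$. Therefore, $h^0(gp)=2$ exactly where $a$ vanishes, i.e.,
the zero locus of $a$ is the preimage of $\WW$. Similarly, the condition $h^0((g-1)p)=1$ says that $a$ and $b$ have no common zeros, i.e.,
$b$ is invertible in $R/(a)$. Note that $a\neq 0$, because a smooth curve has only finitely many Weierstrass points.

\begin{prop}\label{main-prop}
Set $z=t/a$, and consider the subalgebra
$$B=A[a^{-1}]\cap R((z))$$
of $R[a^{-1}]((t))=R[a^{-1}]((z))$.

\noindent
(i) The subalgebra $B\sub R((z))$ is non-special. As a filtered subalgebra of $A[a^{-1}]$, it does not depend on the choice of $t$ and $f$.

\noindent
(ii) Over $R[a^{-1}]$, the family $(X(B),q)$ is canonically isomorphic to $(C,p)$.

\noindent
(iii) Over $R/(a)$, it is isomorphic to the constant family with fiber $(C_0,q)$.
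\end{prop}

\begin{proof}
(i) Put $F_{g+1}=a^gf$, and $F_m=a^mf_m$ for $m\ge g+2$. Substituting $t=az$ into \eqref{basis-eq} we get
\begin{equation}\label{rescaled-eq}
\begin{aligned}
F_{g+1}&\in z^{-g-1}+bz^{-g}+az^{-g+1}R[[z]],\\
F_m&\in z^{-m}+az^{-m+1}R[[z]] \qquad (m\ge g+2).
\end{aligned}
\end{equation}
So the elements $1,F_{g+1},F_{g+2},\ldots$ lie in $B$, and they form a basis of $A[a^{-1}]$ over $R[a^{-1}]$.
Write $h\in B$ as $r_0+r_{g+1}F_{g+1}+\ldots+r_nF_n$ with $r_i\in R[a^{-1}]$. Then $r_n$ is the coefficient of $z^{-n}$ in $h$,
so $r_n\in R$. Subtracting $r_nF_n$ and repeating, we find that all $r_i$ are in $R$. Hence, these elements form an $R$-basis of $B$.

Another choice replaces $t$ by $t'=u_1t+u_2t^2+\ldots$ and $a$ by $a'=ua$, where $u_i\in R$, and $u_1$, $u$ are units. Then
$$z'=t'/a'=u^{-1}(u_1z+u_2az^2+u_3a^2z^3+\ldots),$$
so that $(z')^{-m}R[[z']]=z^{-m}R[[z]]$ for all $m$.

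\noindent
(ii) By the above, $B_{\le m}[a^{-1}]=A_{\le m}[a^{-1}]$ for all $m\ge 0$. Since $\OO(p)$ is relatively ample, we have
$C=\Proj\bigoplus_{m\ge 0}A_{\le m}T^m$, with $p$ given by $T=0$.

\noindent
(iii) By \eqref{rescaled-eq}, the algebra $B/aB\sub (R/(a))((z))$ is spanned by $1$, $z^{-g-1}+bz^{-g}$ and the $z^{-m}$ with $m\ge g+2$.
Since $b$ is invertible in $R/(a)$, we can set $x=(bz)^{-1}$. Then
$$z^{-g-1}+bz^{-g}=b^{g+1}(x^{g+1}+x^g), \qquad z^{-m}=b^mx^m,$$
so $B/aB\simeq B_0\otimes_\C R/(a)$ as a filtered algebra.
\end{proof}

\subsection{Proof of Theorem A}

If $h^1(gp)=0$ then $h^0(gp)=1$, and both conditions defining $U$ hold. Thus, $U$ contains $\MM_{g,1}\setminus\WW$.

Given a morphism of charts $\Spec R'\to\Spec R$, we can compute the algebra $B'$ of Proposition \ref{main-prop} for $R'$ using the pull-backs
of $t$, $f$ and $f_m$. The basis \eqref{rescaled-eq} then shows that pull-back of functions gives an isomorphism of filtered algebras
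$B\otimes_RR'\simeq B'$. Hence, the algebras $\RR(B)$ form a quasi-coherent sheaf of graded algebras on $U$.
By Lemma \ref{proj-lem}, its relative $\Proj$, with the section $T=0$, defines a morphism
$$\phi:U\to\UU^{ns}_{g,1}(g).$$
By Proposition \ref{main-prop}(ii), $\phi$ restricts to the natural embedding on $\MM_{g,1}\setminus\WW$, and by part (iii)
it sends $U\cap\WW$ to the point $(C_0,q)$. By Lemma \ref{C0-lem}, this point has trivial automorphism group and lies in the
open substack $\ov{\UU}^{ns}_{g,1}(g)$. So $\phi$ factors through this substack. The following classical fact completes the proof.

\begin{lem}\label{codim-lem}
Every irreducible component $Z$ of $\MM_{g,1}\setminus U$ has codimension $\ge 2$.
\end{lem}

\begin{proof}
Give $Z$ the reduced structure, and let $(C,p)$ be a general point of $Z$. By Riemann--Roch, either $h^0(np)=h^1(np)\ge 2$ for $n=g-1$, or
$h^0(np)=h^1(np)+2\ge 3$ for $n=g+1$. Fix such an $n$. Since $h^0(np)$ is constant on $Z$ near $(C,p)$, every $h\in H^0(\OO(np))$ extends to
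the first order deformation given by any vector $\xi\in H^1(T_C(-p))$ tangent to $Z$. The obstruction to such an extension is the image of $\xi$
under the map on $H^1$ induced by $dh:T_C(-p)\to\OO(np)$. So, by Serre duality, $\xi$ is orthogonal to all the products
$$\eta\cdot dh\in H^0(\omega_C^{2}(p)), \qquad \eta\in H^0(\omega_C(-np)),\ \ h\in H^0(\OO(np)).$$
Here $\eta$ and $dh$ range over spaces of dimensions $h^1(np)$ and $h^0(np)-1$. Both are nonzero and one has dimension $\ge 2$,
so the products span a space of dimension $\ge 2$. Hence, the tangent space to $Z$ has codimension $\ge 2$.
\end{proof}

\begin{rem}
For $g=2$, the coordinate $s=x/(1-x/2)$ on $\P^1$ satisfies $s^2\equiv x^2+x^3 \bmod x^4$. So the local ring of the cusp of $C_0$
consists of the functions congruent to $c_0+c_2s^2$ modulo $s^4$, and the marked point is $s=-2$.
This agrees with the description of the image of $\WW$ in \cite[Def.\ 2.2.2, Thm.\ 2.4.5]{P-contr}.
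\end{rem}

\end{document}
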